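# A Need to Know: Communicating a Query That Does Not Entail the Receiver's Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice knows a logic sentence $\mathtt S$ and wants Bob, who knows a weaker sentence $\mathtt R$, to be able to prove a query $\mathtt Q$. Lastras et al. found the optimal communication cost under the hypothesis that $\mathtt Q$ entails $\mathtt R$. They showed that Alice then has no need to know $\mathtt R$, and conjectured that the cost is higher without the hypothesis.

We remove the hypothesis and prove the conjecture for every nondegenerate i.i.d. law. Outside an explicit band of parameters, the optimal cost with any number of turns is $\Lambda(p_s,\min\{1-p_q,\,p_r-p_s\})$, where $\Lambda$ is their entropy-like function and $p_s,p_q,p_r$ are the normalized kernel sizes. This range is sharp, since the cost is strictly smaller throughout the band. For codes in which Bob sends a sublinear number of bits, we determine the optimal cost for all nondegenerate parameters. With unlimited feedback inside the band we give explicit bounds, and the exact value there remains open in general.

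## 1 Introduction and summary of contributions

Shannon's theory [4] prices a message without regard to its meaning. Bar-Hillel and Carnap [5] proposed to measure the meaning of a sentence through the set of worlds in which it holds. Lastras, Trager, Lenchner, Szpankowski, Wu, Squillante, Fagin and Gray [1] joined these views by asking how many bits a receiver needs when he can make deductions.

Their main theorem assumes $\mathtt S\vdash\mathtt Q\vdash\mathtt R$ and gives the cost $\Lambda(p_s,p_r-p_q)$, whether or not Alice knows $\mathtt R$. It combines two savings. In "less is more", Alice sends a sentence between $\mathtt S$ and $\mathtt Q$, at cost $\Lambda(p_s,1-p_q)$. In "no need to know", she hashes $\mathtt S$ and Bob decodes it using $\mathtt R$, at cost $\Lambda(p_s,p_r-p_s)$.

The hypothesis $\mathtt Q\vdash\mathtt R$ is harmless if Alice knows $\mathtt R$, since she can replace $\mathtt Q$ by $\mathtt Q\land\mathtt R$. Otherwise it requires her query to entail a sentence that she has never seen. Lastras et al. regard this as impractical, and conjecture that their formula underestimates the cost once the hypothesis is dropped [1, Section 3.7].

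### 1.1 Contributions

We work in the zero-error model of [1] without this hypothesis. We prove the conjecture and find exactly when the two savings cannot be combined at all. We also find their best combination when Bob's feedback is sublinear, as it is in all the coding theorems of [1].

The main lower bounds come from a weighted counting inequality for the inputs that share a transcript. The sharpness of the range comes from a code in which Alice and Bob use a shared secret before verifying that they hold the same one.

### 1.2 Relation to other treatments

Later accounts of the theory are [2] and [3]. In [2], an Alice who does not know $\mathtt R$ is treated only for $\mathtt Q=\mathtt S$.

Wyner–Ziv coding [6] and its interactive extensions [7, 8] allow a small probability of error. Zero-error interaction behaves differently [9, 10, 11], and Braverman and Minzer [12] pose the characterization of its amortized cost as an open problem. Their construction also obtains a certificate by fallible means and then verifies it.

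Our counting inequality uses the method of disjoint events familiar from the set-pair inequalities of Bollobás and Tuza [13, 14]. It was suggested by the rectangle count of Kaibel and Weltge [15]. The basic coding devices in Section 4.3 are from [1].

### 1.3 Outline of the remainder of the paper

Section 2 sets up the model, Section 3 summarizes the results, and Section 4 proves them. Sections 5 and 6 discuss what remains. Elementary computations are in the Appendix.

## 2 Mathematical preliminaries

### 2.1 Logic Systems

A Logic System [1] has a finite set $\mathcal M$, a map $\kappa$ from sentences to subsets of $\mathcal M$, and a map $\ell$ in the opposite direction. They satisfy $\kappa(\ell(A))=A$, and $\mathtt s\vdash\mathtt t$ if and only if $\kappa(\mathtt s)\subseteq\kappa(\mathtt t)$. The set $\kappa(\mathtt s)$ is the *kernel* of $\mathtt s$.

Put $n=|\mathcal M|$. Asymptotic statements refer to any sequence of Logic Systems with $n\to\infty$.

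### 2.2 Elementary information-theoretic definitions and notation

Logarithms are binary, $h$ is the binary entropy, and $\bar x=1-x$. We use $0\log0=0$. The function

$$\Lambda(x,y)=x\log\frac{x+y}{x}+y\log\frac{x+y}{y}$$

is continuous, concave and homogeneous of degree one, hence superadditive. It increases strictly in each argument when the other is positive. Also $\log\binom{j+k}{j}\le\Lambda(j,k)$, with a difference of at most $\log(j+k+1)$.

### 2.3 Communication setup

Alice holds $(\mathtt s,\mathtt q)$ and Bob holds $\mathtt r$. The triple is *admissible* if $\mathtt s\vdash\mathtt q$ and $\mathtt s\vdash\mathtt r$. They exchange finitely many messages, each prefix-free given the earlier ones, and the transcript determines when they stop. Bob then outputs a sentence $\hat{\mathtt s}$.

Such a protocol is a *code* if $\mathtt s\vdash\hat{\mathtt s}\vdash\mathtt q$ for every admissible triple. Its *cost* is the expected length of the transcript $\Pi$, divided by $n$.

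For a transcript $\pi$, let $\mathcal A_\pi$ be the set of Alice's inputs consistent with her messages in $\pi$, and define $\mathcal B_\pi$ likewise for Bob. An admissible triple produces $\pi$ exactly when it lies in $\mathcal A_\pi\times\mathcal B_\pi$. These rectangles are pairwise disjoint.

Our constructions use random choices and are correct for every outcome. Fixing an outcome that is no worse than average gives a deterministic code.

### 2.4 Probabilistic model

Let $S,Q,R$ be the kernels of the random sentences, with expected sizes $np_s,np_q,np_r$. They divide $\mathcal M$ into five regions. We name each region after its expected size divided by $n$.

| Region | $S$ | $(Q\cup R)^c$ | $R\setminus Q$ | $Q\setminus R$ | $(Q\cap R)\setminus S$ |
|---|---|---|---|---|---|
| Density | $a$ | $b_0$ | $b_1$ | $c_0$ | $c_1$ |

Write $\mu=(a,b_0,b_1,c_0,c_1)$, with entropy $H(\mu)$. Thus $a=p_s$. Put

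$$b=b_0+b_1=1-p_q,\qquad c=c_0+c_1=p_q-p_s,$$

$$g=b_1+c_1=p_r-p_s,\qquad d=b_0+c_0=1-p_r .$$

The law is *i.i.d.* if the points of $\mathcal M$ choose their regions independently according to $\mu$. At a point $i$, Alice sees $X_i\in\{\mathsf a,\mathsf b,\mathsf c\}$, according as $i$ lies in $S$, $Q^c$ or $Q\setminus S$. Bob sees $Y_i=1_{\{i\in R\}}$.

Unless stated otherwise, $a,b_0,b_1,c_1>0$ and $c_0\ge0$. The laws in the main theorem of [1] have $c_0=0$. We allow these laws, but our codes may not rely on $\mathtt q\vdash\mathtt r$.

If Alice knows $\mathtt R$, the optimal i.i.d. cost is asymptotically $\Lambda(a,b_1)$, provided $\mathtt R$ says nothing about $(S,Q)$ beyond its kernel [1, Theorem 7]. When $c_0>0$ we have $b_1>p_r-p_q$. The substantive form of the conjecture is therefore that the cost exceeds $\Lambda(a,b_1)$.

## 3 Summary of information-theoretic contributions

The better of the two separate savings gives the cost

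$$\Lambda^*=\min\{\Lambda(a,b),\Lambda(a,g)\}=\Lambda\big(p_s,\min\{1-p_q,\,p_r-p_s\}\big).$$

Call $\mu$ *balanced* if it lies in the band

$$\frac{b}{a+b}<\frac{b_0}{c_1}<\frac{a+g}{g}. \tag{1}$$

Our upper bound is $\Gamma(\mu)=\min_{\alpha,t\in[0,1]}\Phi(\alpha,t)$, where

$$\Phi(\alpha,t)=h(\alpha a+tc)-a\,h(\alpha)-c\,h(t)+\Lambda(\bar\alpha a,\ b_1+\bar t c_1).$$

Our lower bound is $N(\mu)$. If $\mu$ is not balanced, put $N=\Lambda^*$. If it is balanced, put $m=1-c_0$, let $\xi$ be the unique root in $(0,m/2)$ of

$$\frac a{m-\xi}+\frac{b_1}{m-2\xi}=1, \tag{2}$$

and put

$$N=a\log\frac{m-\xi}{a}+b_1\log\frac{m-2\xi}{b_1}+b_0\log\frac{\xi}{b_0}+c_1\log\frac{\xi}{c_1}.$$

The following facts are proved in the Appendix.

**Lemma 1 (Elementary properties).**

- (a) $\Gamma\le\Lambda^*$. If $c_1b<b_0(a+b)$, then $\Gamma<\Lambda(a,b)$.
- (b) $N>\Lambda(a,b_1)$.
- (c) If $\mu$ is not balanced, or if $c_0=0$, then $\Gamma\le N$.
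- (d) The law $\mu=(5,2,3,1,1)/12$ is balanced and has $\Gamma=\Lambda^*$.

Our main result collects this lemma and Theorems 2–4.

**Theorem 1.** *Suppose that $\mathtt S\vdash\mathtt Q$ and $\mathtt S\vdash\mathtt R$, and that Alice does not know $\mathtt R$. For every law with densities $\mu$, there is a five-turn code of cost at most $\Gamma+O(n^{-1}\log n)$ in which Bob sends $O(\log n)$ bits. If the law is i.i.d., the following also hold.*

1. *Every code, with any number of turns, has cost at least $N>\Lambda(a,b_1)$.*
2. *If $\mu$ is not balanced, the optimal cost is $\Lambda^*+O(n^{-1}\log n)$. If $\mu$ is balanced, the upper limit of the optimal cost is strictly below $\Lambda^*$.*
3. *If $c_0=0$, the optimal cost is $N+O(n^{-1}\log n)$, whether or not $\mu$ is balanced.*
4. *Assume the Markov chain $(\mathtt S,\mathtt Q)\to(S,Q)\to R$. Among codes in which Bob sends $o(n)$ expected bits, the optimal asymptotic cost is $\Gamma$.*

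### 3.1 A need to know – Theorem 2

Take an i.i.d. law whose sentences are $\ell(S),\ell(Q),\ell(R)$, allow any densities, and require correctness with probability one. Then *"no need to know" holds if and only if at least one of the five regions has density zero.*

If all five densities are positive, every admissible triple of kernels occurs, and part 1 applies. If $c_0=0$, the claim is the theorem of [1]. If $b_0=0$ or $c_1=0$, then $\Lambda^*=\Lambda(a,b_1)$. If $a=0$ or $b_1=0$, Bob outputs $\ell(\emptyset)$ or $\mathtt R$, respectively.

### 3.2 One saving only – Theorems 2 and 3

Outside the band, an asymptotically optimal code ignores either the query or Bob's sentence. For instance, if $p_q+2p_r\le1$, then $b_0\ge p_r$ and (1) fails. The cost is then $\Lambda(p_s,p_r-p_s)$, as if Bob had to learn everything Alice knows.

The loss does not vanish as $c_0\to0$. At $p_s=0.075$, $p_q=0.425$, $p_r=0.5$, the theorem of [1] gives the cost $0.15$. An arbitrarily small positive density of $Q\setminus R$ raises it to $\Lambda(0.075,0.425)\approx0.305$.

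### 3.3 When Bob should speak – Theorems 3 and 4

Inside the band the two savings can be partly combined. One might hope that $\Gamma$ is then optimal among all codes. This is false: for the law in Lemma 1(d), parts 2 and 4 show that feedback of linear length strictly lowers the total cost.

### 3.4 Conflict and errors – Theorems 5 and 6

If $\mathtt s\vdash\mathtt r$ is dropped as well, the cost is $\Lambda(p_s,1-p_q)$. This answers the question on unawareness of possible conflict in [1, Section 8.3]. Finally, the conjectured strict inequality survives a vanishing probability of error.

## 4 Formal information-theoretic results

### 4.1 What a transcript can certify

Fix a code and a transcript $\pi$. Let $\mathcal A$ be the set of kernel pairs $(S,Q)$ of inputs in $\mathcal A_\pi$, and let $\mathcal B$ be the set of kernels of inputs in $\mathcal B_\pi$. For each $S$ occurring in $\mathcal A$, define

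$$U_\pi(S)=\bigcap\{Q:(S,Q)\in\mathcal A\}\supseteq S.$$

Bob's output must serve every input of Alice that he cannot exclude. Hence, for $S,S'$ occurring in $\mathcal A$,

$$S\cup S'\subseteq R\in\mathcal B\quad\Longrightarrow\quad S'\subseteq U_\pi(S). \tag{3}$$

Indeed, fix an input in $\mathcal B_\pi$ with kernel $R$. The kernel of Bob's output contains $S'$ and lies in every $Q$ with $(S,Q)\in\mathcal A$.

Choose nonnegative weights satisfying

$$\begin{aligned}
w_a+w'_{c_0}+w'_{c_1}&\le1,\\
w_{b_0}+w_{b_1}+w_{c_0}+w_{c_1}&\le1,\\
w_a+w_{b_0}+w_{c_0}&\le1.
\end{aligned}\tag{4}$$

Give each point the weight of its region, using the primed weight if the point is in $U_\pi(S)\setminus S$. Let $W_\pi(S,Q,R)$ be the product of these $n$ weights.

**Lemma 2 (Counting inequality).** *The sum of $W_\pi(S,Q,R)$ over all $(S,Q)\in\mathcal A$ and $R\in\mathcal B$ with $S\subseteq R$ is at most $1$.*

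**Proof.** Put $\zeta=w_a$ and $\rho=1-w_{b_0}-w_{c_0}$, so that $\zeta\le\rho$. Fix $S$, write $U=U_\pi(S)$, and let

$$\mathcal D_S=\{G\subseteq U^c:\ S\cup G\subseteq R\text{ for some }R\in\mathcal B\}.$$

This family is closed under taking subsets. Let $P_x$ be the law of a subset of $U^c$ that contains each point independently with probability $x$. The monotone coupling gives $P_\rho(\mathcal D_S)\le P_\zeta(\mathcal D_S)$.

Group the triples with this $S$ according to $G=R\setminus U\in\mathcal D_S$. Points of $U\setminus S$ lie in region $c_0$ or $c_1$. Points of $G$ lie in $b_1$ or $c_1$, and the other points of $U^c$ lie in $b_0$ or $c_0$. By (4), these triples have total weight at most

$$\zeta^{|S|}\bar\zeta^{\,|U\setminus S|}P_\rho(\mathcal D_S)\le\zeta^{|S|}\bar\zeta^{\,|U\setminus S|}P_\zeta(\mathcal D_S).$$

Let $Z\subseteq\mathcal M$ contain each point independently with probability $\zeta$. The right side is the probability of the event

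$$E_S=\{Z\cap U_\pi(S)=S,\ \ Z\setminus U_\pi(S)\in\mathcal D_S\}.$$

It remains to show that these events are disjoint. If $E_S$ and $E_{S'}$ both occur, then $S\cup S'\subseteq Z\subseteq R$ for some $R\in\mathcal B$. By (3), $S'\subseteq Z\cap U_\pi(S)=S$. By symmetry, $S=S'$. ∎

Now let the law be i.i.d. For $y=0,1$, let $nt_yc_y$ be the expected number of points of region $c_y$ in $U_\Pi(S)$, where $t_y\in[0,1]$. Kraft's inequality, followed by Gibbs' inequality and Lemma 2, gives

$$E\,\mathbf{len}(\Pi)\ge H(\Pi)\ge H(S,Q,R)-H(S,Q,R\mid\Pi)\ge nH(\mu)+E\log W_\Pi .$$

Thus every code has cost at least

$$H(\mu)+a\log w_a+\sum_{y=0,1}\big(b_y\log w_{b_y}+\bar t_yc_y\log w_{c_y}+t_yc_y\log w'_{c_y}\big). \tag{5}$$

### 4.2 A need to know

**Theorem 2 (Any number of turns).** *For an i.i.d. law, every code has cost at least $N(\mu)$.*

**Proof.** Take $w'_{c_0}=w_{c_0}=c_0$ and $w'_{c_1}=w_{c_1}$, so that (5) does not depend on $t_0,t_1$. Choose the other weights as follows.

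| Case | $w_a$ | $w_{b_0}$ | $w_{b_1}$ | $w_{c_1}$ | Value of (5) |
|---|---|---|---|---|---|
| $c_1b\ge b_0(a+b)$ | $a+b$ | $b_0\frac{a+b}{b}$ | $b_1\frac{a+b}{b}$ | $c_1$ | $\Lambda(a,b)$ |
| $b_0g\ge c_1(a+g)$ | $a+g$ | $b_0$ | $b_1\frac{a+g}{g}$ | $c_1\frac{a+g}{g}$ | $\Lambda(a,g)$ |
| balanced | $m-\xi$ | $\xi$ | $m-2\xi$ | $\xi$ | $N$ |

In each of the first two rows, two constraints of (4) are equalities and the remaining one is the case hypothesis. In the last row all three are equalities. In every case the value is at least $N$. ∎

### 4.3 A quiet Bob

The code below splits $S$ between the two savings. Alice covers part of $S$ by a set $T\subseteq Q$ and hashes the rest. For the converse, we show that a quiet Bob forces $t_0$ and $t_1$ to agree in the limit.

**Theorem 3 (Sublinear feedback).** *For every law with densities $\mu$, there is a five-turn code of cost at most $\Gamma+O(n^{-1}\log n)$ in which Bob sends $O(\log n)$ bits.*

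*Suppose also that the law is i.i.d. and $(\mathtt S,\mathtt Q)\to(S,Q)\to R$. Then any sequence of codes in which Bob sends $o(n)$ expected bits has cost at least $\Gamma-o(1)$.*

**Proof.** We first rewrite $\Phi$. Put $g_t=b_1+\bar tc_1$, $d_t=b_0+\bar tc_0$ and

$$K(t_0,t_1)=H(\mu)-\Lambda(t_0c_0,t_1c_1)-\Lambda(b_0,\bar t_0c_0)-\Lambda(b_1,\bar t_1c_1).$$

Consider a bit that equals $1$ with probability $\alpha$ on $S$, $t$ on $Q\setminus S$, and $0$ on $Q^c$. The first three terms of $\Phi$ are its mutual information with the region. Expanding the conditional entropy of the region by the grouping rule gives

$$\Phi(\alpha,t)=K(t,t)-\Lambda(\alpha a,tc)-\Lambda(\bar\alpha a+g_t,\ d_t). \tag{6}$$

*Lower bound.* If $c_0=0$, use Theorem 2 and Lemma 1(c). Suppose that $c_0>0$. Given Alice's sentences, Bob's concatenated messages are prefix-free and determine $\Pi$. Their expected length is therefore at least

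$$\begin{aligned}
I(Y^n;\Pi\mid\mathtt S,\mathtt Q)&\ge\sum_i\Big[H(Y_i\mid X_i)-H\big(Y_i\mid X_i,1_{\{i\in U_\Pi(S)\}}\big)\Big]\\
&\ge n\big[\Lambda(c_0,c_1)-\Lambda(t_0c_0,t_1c_1)-\Lambda(\bar t_0c_0,\bar t_1c_1)\big].
\end{aligned}$$

The first step uses the Markov chain and independence, and the second uses concavity. The last bracket is continuous and nonnegative, and it vanishes only when $t_0=t_1$. We may thus pass to a subsequence on which the cost tends to its lower limit and $t_0,t_1$ tend to a common value $t$.

Fix $0<\zeta\le\rho<1$. Set $w_a=\zeta$, and divide

- $\bar\zeta$ between $w'_{c_0},w'_{c_1}$ in the ratio $t_0c_0:t_1c_1$, arbitrarily if both vanish;
- $\rho$ between $w_{b_1},w_{c_1}$ in the ratio $b_1:\bar t_1c_1$;
- $\bar\rho$ between $w_{b_0},w_{c_0}$ in the ratio $b_0:\bar t_0c_0$.

These weights satisfy (4). By (5), the limiting cost is at least

$$K(t,t)+a\log\zeta+tc\log\bar\zeta+g_t\log\rho+d_t\log\bar\rho. \tag{7}$$

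If $t=0$, take $\zeta=\rho=p_r$, so that (7) equals $\Phi(0,0)$. If $t>0$, consider

$$\zeta(\alpha)=\frac{\alpha a}{\alpha a+tc},\qquad\rho(\alpha)=\frac{\bar\alpha a+g_t}{\bar\alpha a+g_t+d_t}.$$

We have $\zeta(0)<\rho(0)$. Take $\alpha=1$ if $\zeta(1)\le\rho(1)$. Otherwise take $\alpha\in(0,1)$ with $\zeta(\alpha)=\rho(\alpha)$. In both cases $\bar\alpha a\log\zeta=\bar\alpha a\log\rho$. By (6), expression (7) then equals $\Phi(\alpha,t)\ge\Gamma$.

*Upper bound.* We use three devices from [1], in the following forms.

- **Selection.** Suppose each entry of a public i.i.d. list suits the speaker with probability $p\ge2^{-n}$. The first suitable index has mean $1/p$. By Jensen's inequality, its Elias code [16] has expected length at most $\log(1/p)+O(\log n)$.
- **Separation.** Alice holds disjoint sets $A,B$ and announces their sizes. A random set of density $|A|/(|A|+|B|)$ contains $A$ and avoids $B$ with probability $2^{-\Lambda(|A|,|B|)}$. Selection conveys such a set with $\Lambda(|A|,|B|)+O(\log n)$ expected bits.
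- **Hashing.** Alice holds $A$ and Bob holds $B\supseteq A$. They exchange sizes, and Alice sends a random hash of $A$ with $\lceil\log(n\binom{|B|}{|A|})\rceil$ bits. Bob reports whether exactly one subset of $B$ of that size matches. If not, which has probability at most $1/n$, Alice sends $A$ with $n$ bits. Bob learns $A$ with certainty, using at most $\Lambda(|A|,|B\setminus A|)+O(\log n)$ expected bits.

Fix $(\alpha,t)$ attaining $\Gamma$. Alice draws independent $j\sim\mathrm{Bin}(|S|,\alpha)$ and $k\sim\mathrm{Bin}(|Q\setminus S|,t)$, and announces them. From a list of uniform $(j+k)$-subsets of $\mathcal M$, she selects the first $T\subseteq Q$ with $|T\cap S|=j$. Given the inputs, $T$ contains points independently, with probability $\alpha$ on $S$ and $t$ on $Q\setminus S$.

Up to $O(\log n)$, this step uses at most

$$E\Big[\log\tbinom n{j+k}-\log\tbinom{|S|}j-\log\tbinom{|Q\setminus S|}k\Big]$$

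bits. By concavity, the first term has mean at most $nh(\alpha a+tc)$. Given $S$, the mean of $\log\binom{|S|}j$ is $|S|h(\alpha)$ minus the entropy of $j$, and that entropy is at most $\log(n+1)$. The third term is similar. The step therefore uses at most $n[h(\alpha a+tc)-ah(\alpha)-ch(t)]+O(\log n)$ bits.

Next, Alice conveys $S\setminus T\subseteq R\setminus T$ by hashing. By concavity of $\Lambda$, this uses at most $n\Lambda(\bar\alpha a,g_t)+O(\log n)$ bits. Bob outputs $\ell(S\cup T)$. Alice can announce $|S\setminus T|$ in her first message, so five turns suffice. ∎

### 4.4 When Bob should speak

Let $\mu^\dagger$ be $\mu$ with $b_0$ and $c_1$ exchanged. This also exchanges $b$ with $g$, $c$ with $d$, and the two inequalities in (1). We will realize the mirrored cost $\Gamma(\mu^\dagger)$ on a small part of $\mathcal M$.

The mirror image of $T$ is a public set $D$ on which $S$ and $R$ agree. Since $S\subseteq R$, this can be verified by comparing $|D\cap S|$ with $|D\cap R|$. The parties build $D$ jointly, using codebooks indexed by a secret that Bob has decoded but not yet verified. Publishing $D$ then supplies the missing checks on the secret.

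**Theorem 4 (The band is sharp).** *For a balanced i.i.d. law, there are codes with a bounded number of turns whose cost has upper limit strictly below $\Lambda^*$.*

**Proof.** Theorem 3 and Lemma 1(a) give a cost below $\Lambda(a,b)$. It remains to obtain a cost below $\Lambda(a,g)$. Applying Lemma 1(a) to $\mu^\dagger$ gives $\alpha,\beta\in[0,1]$ and $\Delta>0$ with

$$h(\alpha a+\beta d)-ah(\alpha)-dh(\beta)+\Lambda(\bar\alpha a,\ b_1+\bar\beta b_0)=\Lambda(a,g)-\Delta. \tag{8}$$

*Parameters.* For small $\tau>0$, put $\tau'=\tau c_1/(2c)$ and

$$\begin{aligned}
\lambda&=\Lambda(a,g)+h(\tau)-\Lambda(\tau,c-\tau),\\
\lambda'&=\Lambda(a+\tau',g-\tau')+h(\tau-\tau')-\Lambda(\tau,c-\tau).
\end{aligned}$$

Let $\eta=(\lambda-\lambda')/2$. As $\tau\to0$,

$$\lambda=\Lambda(a,g)+O(\tau),\qquad 2\eta=\tau'\log(1/\tau)+O(\tau).$$

We can therefore fix $\tau<c$ such that $\lambda'>0$, $\eta>0$ and

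$$\lambda+\tau<\Lambda(a,g)+\eta\Delta. \tag{9}$$

Split $\mathcal M$ into fixed blocks $\mathcal M_1,\mathcal M_2$, of sizes $n_1=n-n_2$ and $n_2=\lfloor\eta n/(1+\eta)\rfloor$. Subscripts on $S,Q,R$ denote intersections with these blocks.

The parties first announce the sizes of these six sets and check that each is within $n^{2/3}$ of its mean. Whenever a check or search fails, here or below, the failure is flagged. Alice then sends $S$ with $n$ bits and Bob outputs $\ell(S)$. Put

$$k=\lfloor\tau n_1\rfloor,\qquad k'=\lfloor\tau'n_1\rfloor,\qquad u=\lfloor\alpha|S_2|\rfloor,\qquad v=\lfloor\beta(n_2-|R_2|)\rfloor,$$

$$V=\binom{n_2}u\binom{n_2}v,\qquad M=\Big\lceil n\tbinom{n_1}{|S_1|+k}\Big/\tbinom{|Q_1\setminus S_1|}k\Big\rceil,\qquad L=\lceil n_1(\lambda+\tau)-\log V\rceil .$$

Since $\log V\le2n_2\le2\eta n_1$, we have $L\ge n_1(\lambda'+\tau)$.

To each index $z\le M$ attach the following public objects, all independent and uniform:

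- a subset $F_z$ of $\mathcal M_1$ of size $|S_1|+k$;
- an $L$-bit hash $\chi(z)$;
- a list $A_{z,1},A_{z,2},\dots$ of $u$-subsets of $\mathcal M_2$;
- a list $P_{z,1},P_{z,2},\dots$ of $v$-subsets of $\mathcal M_2$.

Bob forms a set of possible indices and a smaller set of likely ones:

$$\mathcal I=\{z:|F_z\cap R|\ge|S_1|\},\qquad\mathcal I'=\{z:|F_z\cap R|\ge|S_1|+k'\}.$$

*Protocol.*

1. Alice finds the first $x$ with $S_1\subseteq F_x\subseteq Q_1$, and the first $i$ with $A_{x,i}\subseteq S$. She sends $\chi(x)$ and $i$.
2. Bob looks for a unique $y\in\mathcal I'$ with $\chi(y)=\chi(x)$, and checks that $A_{y,i}\subseteq R$. He finds the first $j$ with $P_{y,j}\cap R=\emptyset$. He sends $j$ and the $(u+v)$-set $D=A_{y,i}\cup P_{y,j}$.
3. Alice checks that $D\cap S=A_{x,i}$ and $D\setminus S=P_{x,j}$. By separation, she conveys $T\subseteq\mathcal M_2\setminus D$ with $S_2\setminus D\subseteq T\subseteq Q$.
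4. Bob checks that $y$ is the only $z\in\mathcal I$ satisfying
$$\chi(z)=\chi(x),\qquad A_{z,i}=D\cap R,\qquad P_{z,j}=D\setminus R. \tag{10}$$
He outputs $\ell\big(F_y\cup(D\cap R)\cup T\big)$.

*Correctness.* Suppose all checks pass. Then $|D\cap S|=u=|D\cap R|$, so $D\cap S=D\cap R$. Alice's check now shows that $x$ satisfies (10). Also $x\in\mathcal I$, because $S_1\subseteq F_x\cap R$. Hence $x=y$, and the output kernel lies between $S$ and $Q$. This holds for every admissible input.

*Failures are rare.* The size checks pass with probability $1-o(1)$, and $x$ fails to exist with probability at most $\exp(-n)$. The $k$ points of $F_x\setminus S_1$ lie in $R$ independently with probability $c_1/c$. Thus $x\in\mathcal I'$ with probability $1-o(1)$.

At most $\binom{|R_1|}{|S_1|+r}\binom{n_1}{k-r}$ subsets of $\mathcal M_1$ of size $|S_1|+k$ meet $R$ in at least $|S_1|+r$ points. Taking $r=0$ and $r=k'$ gives, for inputs that pass the size checks,

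$$E|\mathcal I|\le2^{n_1\lambda+o(n)},\qquad E|\mathcal I'|\le2^{n_1\lambda'+o(n)}.$$

A wrong index therefore matches in step 2 with probability at most $2^{-L}E|\mathcal I'|\le2^{-\tau n_1+o(n)}$.

For step 4, define $j$ and $D$ as they would be if $y=x$. Condition on the inputs, all the sets $F_z$, and the objects attached to $x$. This fixes $\mathcal I,i,j,D$, and leaves the hashes and lists of the other indices uniform and independent. Each $z\ne x$ satisfies (10) with probability $2^{-L}/V\le2^{-n_1(\lambda+\tau)}$. The union bound again gives $2^{-\tau n_1+o(n)}$.

The remaining checks pass whenever $y=x$. Failures thus contribute $o(n)$ expected bits.

*Cost.* Up to $o(n)$, the expected message lengths are at most the following.

- The hash takes $n_1(\lambda+\tau)-\log V$ bits.
- By selection, $i$ and $j$ together take $\log V-n_2[ah(\alpha)+dh(\beta)]$ bits.
- The set $D$ takes $n_2h(\alpha a+\beta d)$ bits.
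- The set $T$ takes $n_2\Lambda(\bar\alpha a,b_1+\bar\beta b_0)$ bits. Here we use $|D\cap S|=u$ and the fact that $D\setminus R$ is a uniform $v$-subset of $\mathcal M_2\setminus R$.

By (8), the total is at most $n_1(\lambda+\tau)+n_2(\Lambda(a,g)-\Delta)+o(n)$. Since $n_2/n_1\to\eta$, inequality (9) completes the proof. ∎

### 4.5 Bob's sentence may conflict with Alice's

**Theorem 5 (Possible conflict).** *Suppose a code must be correct for all $\mathtt s\vdash\mathtt q$ and every $\mathtt r$. If the $X_i$ are i.i.d., the optimal cost is $\Lambda(p_s,1-p_q)+O(n^{-1}\log n)$, however $\mathtt R$ is correlated with them.*

**Proof.** Fix a transcript and one input of Bob consistent with it. The output kernel $T$ satisfies $S\subseteq T\subseteq Q$ for every $(S,Q)\in\mathcal A$.

Give weight $c$ to points of $Q\setminus S$ and weight $a+b$ to all other points. The product weights of the pairs with $S\subseteq T\subseteq Q$ sum to one. As in (5), the cost is at least

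$$H(X_1)+(a+b)\log(a+b)+c\log c=\Lambda(a,b).$$

Separation and concavity give the upper bound. ∎

### 4.6 Allowing errors

**Theorem 6 (Vanishing error).** *Take an i.i.d. law with all five densities positive and sentences $\ell(S),\ell(Q),\ell(R)$. For any sequence of protocols whose error probability tends to zero, the lower limit of the cost exceeds $\Lambda(a,b_1)$.*

**Proof.** We start with the standard reduction to one coordinate [7, 8]. Let $J$ be a uniform point of $\mathcal M$, and put $X=X_J$, $Y=Y_J$ and $\Omega=(J,\Pi,X^{J-1},Y_{J+1}^n)$. Kraft's inequality for each speaker, followed by the chain rule, gives

$$E\,\mathbf{len}(\Pi)\ge H(\Pi\mid Y^n)+H(\Pi\mid X^n)\ge n\big[I(X;\Omega\mid Y)+I(Y;\Omega\mid X)\big].$$

Given $X^i$ and $Y_i^n$, the remaining inputs of Alice and Bob are independent. The rectangle property therefore yields a factorization

$$\Pr(\Omega=\omega\mid X=x,Y=y)=u_x(\omega)v_y(\omega).$$

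Here $v_y$ is the conditional probability that Bob's input, with $y$ inserted at $J$, lies in $\mathcal B_\pi$. The factor $u_x$ is the corresponding probability for Alice, multiplied by the probability of $(J,X^{J-1},Y_{J+1}^n)$. Disjointness of the rectangles gives $\sum_\omega u_{\mathsf a}v_0\le1$, although the pair $(\mathsf a,0)$ never occurs.

The same independence shows that Bob's output at $J$ is independent of $X$ given $(\Omega,Y)$. If the error probability is at most $\varepsilon\in(0,1)$, it follows that

$$\sum_\omega v_1\min\{a\,u_{\mathsf a},\ b_1u_{\mathsf b}\}\le\varepsilon .$$

Let $Z=1$ if $u_{\mathsf a}>u_{\mathsf b}$ and $v_1\ge\sqrt\varepsilon\,v_0$, and let $Z=0$ otherwise. The last two sums show that $\Pr(Z=0\mid X=\mathsf a)$ and $\Pr(Z=1\mid X=\mathsf b)$ are $O(\sqrt\varepsilon)$.

Let $\varepsilon\to0$ and pass to a subsequence realizing the lower limit of the cost, on which the law of $(X,Y,Z)$ converges. In the limit, $Z=1$ on region $a$, $Z=0$ on regions $b_0,b_1$, and $Z=1$ with some probability $t_y$ on region $c_y$. By data processing, the limiting cost is at least

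$$\big[\Lambda(a+t_1c_1,\ b_1+\bar t_1c_1)-\Lambda(t_1c_1,\bar t_1c_1)\big]+d\,I(X;Z\mid Y=0)+I(Y;Z\mid X).$$

By superadditivity the bracket is at least $\Lambda(a,b_1)$, and it is strictly larger if $t_1=0$. If $t_0>0$, the second term is positive. If $t_1>0=t_0$, the third term is positive. ∎

## 5 Future directions

We have not determined the optimal zero-error cost when $\mu$ is balanced, $c_0>0$ and Bob's feedback is unrestricted. Asymptotically it lies between $N$ and $\Gamma$, and it can be strictly below $\Gamma$. The proof of Theorem 4 suggests that the answer depends on how efficiently an unverified secret can be used.

## 6 Concluding remarks

The hypothesis $\mathtt Q\vdash\mathtt R$ is essential to the main theorem of [1]. Without it, Alice pays for not knowing Bob's sentence under every nondegenerate i.i.d. law. Outside the band (1), no amount of interaction asymptotically improves on the better of "less is more" and "no need to know".

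## Appendix: Proof of Lemma 1

**(a)** We have $\Phi(0,0)=\Lambda(a,g)$. For $t=a/(a+b)$ we have $a+tc=t$, so $\Phi(1,t)=\Lambda(a,b)$. With this $t$ and $\bar\alpha a=\varepsilon$,

$$\begin{aligned}
\Phi&=h(t-\varepsilon)-ch(t)-\Lambda(\varepsilon,a-\varepsilon)+\Lambda(\varepsilon,g_t)\\
&=\Lambda(a,b)+\varepsilon\log(g_t/b)+O(\varepsilon^2).
\end{aligned}$$

Finally, $g_t<b$ is equivalent to $c_1b<b_0(a+b)$.

**(b)** If $\mu$ is not balanced, use $\min\{b,g\}>b_1$. Suppose that it is balanced. The left side of (2) increases from a value below $1$ to infinity on $[0,m/2)$. By (1),

$$m-2b_0=a+g-b_0>b_1(a+g)/g>0 .$$

At $b_0$, the left side of (2) is therefore less than $a/(a+g)+g/(a+g)=1$. Hence $\xi>b_0$, and by symmetry $\xi>c_1$. The last two terms of $N$ are thus positive. By (2) and Gibbs' inequality, the first two sum to at least $\Lambda(a,b_1)$.

**(c)** If $\mu$ is not balanced, use (a). Suppose that it is balanced and $c_0=0$, so that $m=1$. Put $\theta=1-b_0/\xi>0$, and define $\alpha,t$ by $\alpha a=\bar\xi\theta$ and $tc_1=\xi\theta$. Equation (2) gives

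$$\bar tc_1=b_0+c_1-\xi=\frac{\xi b_1}{1-2\xi}>0,\qquad\bar\alpha a=\bar\xi\,(1-c_1/\xi)>0,$$

so $\alpha,t\in(0,1)$. The pairs $(\alpha a,tc_1)$, $(\bar\alpha a+g_t,b_0)$ and $(b_1,\bar tc_1)$ are proportional to $(\bar\xi,\xi)$, $(\bar\xi,\xi)$ and $(1-2\xi,\xi)$, respectively. Substituting in the identity (6) gives

$$\Phi(\alpha,t)=H(\mu)+a\log\bar\xi+(b_0+c_1)\log\xi+b_1\log(1-2\xi)=N.$$

**(d)** Here (1) reads $1/2<2<9/4$, and $\Lambda^*=\Lambda(a,g)$. By (6) and superadditivity,

$$\Phi(\alpha,t)\ge K(t,t)-h(a+g_t).$$

The right side is convex in $t$ and equals $\Lambda(a,g)$ at $t=0$. Its derivative there is

$$c\log\frac dc-c_1\log\frac{a+g}{g}=\frac1{12}\Big(2\log\frac32-\log\frac94\Big)=0 .$$

Thus $\Gamma\ge\Lambda^*$, and (a) gives equality. ∎
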